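# Four matrices determine a Lyapunov drift: sharp rigidity and non-representability for positive semidefinite Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $\mathbb S_d$ be the space of real symmetric $d\times d$ matrices, with $\langle X,Y\rangle=\operatorname{tr}XY$ and positive semidefinite cone $\mathbb S_d^+$. A linear map on $\mathbb S_d$ is *positive* if it maps $\mathbb S_d^+$ into itself. Put
$$L_BX=BX+XB^T,\qquad \Gamma_BX=BXB^T,\qquad \mathfrak g=\{L_B:B\in M_d(\mathbb R)\}.$$

Consider the equation $d\Sigma_t=\mathbf A\Sigma_t\,dt+dZ_t$, where $Z$ is a matrix subordinator. Call the drift $\mathbf A$ *admissible* if $e^{t\mathbf A}$ is positive for all $t\ge0$, and let $\mathfrak s=\mathfrak s_d$ be the set of admissible drifts.

A *spectrahedral shadow*, or *shadow*, is a linear image of an affine section of some $\mathbb S_N^+$. These are the sets described by finitely many linear matrix inequalities with auxiliary variables. Linear images, linear preimages, closures and dual cones of shadows are shadows [GN].

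### What was known

**(PS)** The main theorem of Pigorsch and Stelzer [PS, Theorem 3.3] says that $e^{t\mathbf A}(\mathbb S_d^+)=\mathbb S_d^+$ for all $t\ge0$ if and only if $\mathbf A\in\mathfrak g$; see also Damm [D]. Equivalently, $\mathfrak s\cap(-\mathfrak s)=\mathfrak g$.

**(SV)** By Schneider and Vidyasagar [SV], $\mathbf A\in\mathfrak s$ if and only if $\langle\mathbf AX,Y\rangle\ge0$ whenever $X,Y\succeq0$ and $\langle X,Y\rangle=0$. Equivalently,
$$p_{\mathbf A}(x,y):=y^T\mathbf A(xx^T)y\ge0\quad\text{whenever }x\perp y.$$
Hence $\mathfrak s$ is a closed convex cone and $\mathfrak s+\mathfrak g=\mathfrak s$.

**(KOŠT)** For $d\ge3$, some admissible drift is not the sum of a positive map and an element of $\mathfrak g$ [KOŠT]. Klep, Šivic and Zalar [KŠZ] showed that, for large $d$, very few admissible drifts have the standard sum-of-squares certificate.

Finite tests are known for quantum channels, which are completely positive and trace preserving. For example, $d+1$ suitable pure states certify unitarity [RGK].

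Pigorsch and Stelzer also ask which matrices are covariances of matrix subordinators. For a cone $K$, let $\mathrm{CP}(K)$ be the convex cone generated by the tensors $x\otimes x$, $x\in K$. Its dual $\mathrm{COP}(K)$ consists of the quadratic forms nonnegative on $K$. A square-integrable matrix subordinator with Lévy measure $\nu$ has covariance $\int X\otimes X\,\nu(dX)$. Since $\mathrm{CP}(\mathbb S_d^+)$ is closed and $\nu$ can be any finitely supported measure, the covariances form exactly $\mathrm{CP}(\mathbb S_d^+)$.

Building on [BKT], Nishijima [N1] proved that $\mathrm{CP}(K)$ is not a shadow when $K$ is a symmetric cone of rank at least 5. Ranks 3 and 4 are his Question 6.1, still listed as open in [N2].

### What is new

Call $X$ *reachable* for $\mathbf A$ if $X\in e^{t\mathbf A}(\mathbb S_d^+)$ for some $t>0$. The hypothesis of (PS) is that $\mathbf A$ is admissible and every positive semidefinite matrix is reachable at every time. We show that four fixed matrices, each reachable at a single time, suffice in every dimension, and that four is optimal.

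Call $X_1,\dots,X_m\in\mathbb S_d^+$ *determining* if every admissible drift for which all $X_i$ are reachable lies in $\mathfrak g$. Write $V_i$ for the range of $X_i$, $P_i$ for the orthogonal projection onto $V_i$, and $\mathbb S(V_i)=P_i\mathbb S_dP_i$. The ranges are *transitive* if only scalar matrices leave all of them invariant.

**Theorem A.** Let $d\ge2$.

1. The following are equivalent.
   - (i) The family $X_1,\dots,X_m$ is determining.
   - (ii) Every positive map leaving each $\mathbb S(V_i)$ invariant is scalar.
   - (iii) There is a constant $C$, depending on the family, such that
   $$\operatorname{dist}(\mathbf A,\mathfrak g)\le C\sum_i\langle\mathbf AX_i,I-P_i\rangle\qquad\text{for all }\mathbf A\in\mathfrak s.$$
2. Suppose $\sum w_iP_i=I$ with all $w_i>0$. Then the family is determining if and only if the $P_i$ generate $\mathbb S_d$ as a Jordan algebra.
3. For $d\ge3$, the smallest determining families have exactly **four** members. A family of four is determining if and only if its ranges are transitive.
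4. The smallest determining families of rank-one matrices have $d+1$ members. Any $x_0x_0^T,\dots,x_dx_d^T$ with every $d$ of the vectors independent is determining.

The next two theorems concern the two characterisation problems raised in [PS].

**Theorem B.** The cone $\mathfrak s_d$ of admissible drifts is a shadow if and only if $d\le2$.

So for $d\ge3$ every finite semidefinite description fails, not only the one studied in [KOŠT, KŠZ].

**Theorem C.** The cone of covariances of $d\times d$ matrix subordinators is a shadow if and only if $d\le2$. More generally, for a symmetric cone $K$, the cones $\mathrm{CP}(K)$ and $\mathrm{COP}(K)$ are shadows if and only if $K$ has rank at most 2, is reducible of rank 3, or is isomorphic to $\mathbb R_+^4$.

This answers Nishijima's question completely. The "if" parts of Theorems B and C were known.

## 2. Proof of Theorem A

Give the linear maps on $\mathbb S_d$ the Hilbert–Schmidt inner product. For invertible $g$, the conjugation $c_g\mathbf A=\Gamma_g\mathbf A\Gamma_g^{-1}$ preserves $\mathfrak s$ and $\mathfrak g$. Its adjoint is $c_{g^T}$, so it also preserves $\mathfrak g^\perp$. Hence the closed cone $\mathfrak s^\circ=\mathfrak s\cap\mathfrak g^\perp$ is invariant under every $c_g$. By (SV) and (PS),
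$$\mathfrak s=\mathfrak g+\mathfrak s^\circ,\qquad \mathfrak s^\circ\cap(-\mathfrak s^\circ)=\{0\}.$$

For an orthogonal projection $P$, put $Q=I-P$. The self-adjoint map $L_P$ has eigenspaces $E_0,E_1,E_2$ with eigenvalues $0,1,2$. Here $E_2=P\mathbb S_dP$ and $E_0=Q\mathbb S_dQ$. Every linear map decomposes orthogonally as $\mathbf B=\sum_{r=-2}^2\mathbf B_r$, where $\mathbf B_rE_j\subseteq E_{j+r}$. Then
$$c_{\lambda P+Q}\mathbf B=\sum_r\lambda^r\mathbf B_r\quad(\lambda\ne0),\qquad [L_P,\mathbf B]=\sum_r r\mathbf B_r. \tag{1}$$

**Lemma 1.** Let $\mathbf B\in\mathfrak s^\circ$, and let $X\succeq0$ have range projection $P$. If $\langle\mathbf BX,Q\rangle=0$, then $\mathbf B_{-2}=\mathbf B_{-1}=0$. In particular, $\mathbf BE_2\subseteq E_2$.

*Proof.* Take positive semidefinite $X'\in E_2$ and $Y'\in E_0$. For some $c>0$ we have $X'\preceq cX$ and $Y'\preceq cQ$. By (SV),
$$0\le\langle\mathbf BX',Y'\rangle\le c^2\langle\mathbf BX,Q\rangle=0.$$
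Such matrices span $E_2$ and $E_0$, so $\mathbf B_{-2}=0$.

By (1), the elements $|\lambda|\,c_{\lambda P+Q}\mathbf B$ of $\mathfrak s^\circ$ converge to $\pm\mathbf B_{-1}$ as $\lambda\to0^\pm$. Thus $\pm\mathbf B_{-1}\in\mathfrak s^\circ$, and $\mathbf B_{-1}=0$. ∎

### Part 1

Put $Q_i=I-P_i$ and $\Lambda(\mathbf A)=\sum_i\langle\mathbf AX_i,Q_i\rangle$. Each summand is nonnegative on $\mathfrak s$ and zero on $\mathfrak g$.

(i)⇒(ii). Let $T$ be a positive map leaving each $\mathbb S(V_i)$ invariant. Then $T$ is admissible. Since $X_i$ is positive definite on $V_i$, we have $e^{-tT}X_i\succeq0$ for small $t>0$. So every $X_i$ is reachable, and $T=L_B$ for some $B$. The inequality $(Bx)x^T+x(Bx)^T\succeq0$ forces $Bx\in\mathbb Rx$ for every $x$. Hence $B$ and $T$ are scalar.

(ii)⇒(iii). Let $\mathbf B\in\mathfrak s^\circ$ satisfy $\Lambda(\mathbf B)=0$. By Lemma 1, the positive maps $e^{t\mathbf B}$ leave each $\mathbb S(V_i)$ invariant, so they are scalar. Then $\mathbf B$ is scalar, hence lies in $\mathfrak g$, hence is zero. By compactness, $\Lambda$ has a positive minimum on the unit sphere of $\mathfrak s^\circ$. This gives (iii).

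(iii)⇒(i). Let $\mathbf A\in\mathfrak s$ and $X_i=e^{t_i\mathbf A}Y_i$, with $Y_i\succeq0$ and $t_i>0$. The function $t\mapsto\langle e^{t\mathbf A}Y_i,Q_i\rangle$ is nonnegative on $[0,\infty)$ and vanishes at $t_i$. Its derivative there, $\langle\mathbf AX_i,Q_i\rangle$, therefore vanishes. So $\Lambda(\mathbf A)=0$ and $\mathbf A\in\mathfrak g$. ∎

By (ii), being determining depends only on the ranges and is unchanged by a simultaneous congruence. It also implies transitivity: if a nonscalar $K$ preserves all $V_i$, then $\Gamma_K$ violates (ii).

### Part 2

Let $\mathcal J$ be the Jordan algebra generated by the $P_i$. It contains $I$.

Suppose $\mathcal J\ne\mathbb S_d$, and let $T$ be the orthogonal projection onto $\mathcal J$. For $X\succeq0$, the negative part $N$ of $TX$ lies in $\mathcal J$, and
$$-\|N\|^2=\langle TX,N\rangle=\langle X,N\rangle\ge0.$$
So $T$ is positive. Since $\langle TX,Q_i\rangle=\langle X,Q_i\rangle$, positivity shows that $T$ preserves $\mathbb S(V_i)$. Thus (ii) fails.

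Now suppose $\mathcal J=\mathbb S_d$. As in Part 1, it suffices to show that $\mathbf B\in\mathfrak s^\circ$ and $\Lambda(\mathbf B)=0$ imply $\mathbf B=0$. Decomposing with respect to $P_i$, Lemma 1 and (1) give
$$\langle[L_{P_i},\mathbf B],\mathbf B\rangle=\|\mathbf B_1\|^2+2\|\mathbf B_2\|^2\ge0.$$
The $w_i$-weighted sum of the left sides is zero, because $\sum w_iL_{P_i}=2\,\mathrm{id}$. Hence $\mathbf B$ commutes with every $L_{P_i}$, and so does $\mathbf B^*$.

It follows that $\mathbf BI=\mathbf BP_i+\mathbf BQ_i\in E_2+E_0$ commutes with $P_i$, for each $i$. It therefore commutes with all of $\mathcal J=\mathbb S_d$, so $\mathbf BI=cI$. Comparing components gives $\mathbf BP_i=cP_i$. Likewise $\mathbf B^*I$ is scalar, and taking traces gives $\mathbf B^*I=cI$.

Thus for $t\ge0$ the map $T=e^{-ct}e^{t\mathbf B}$ is positive, unital and trace preserving, and it fixes each $P_i$. Suppose $TX=X$, and let $X=\sum\lambda_jF_j$ be the spectral decomposition. Then Kadison's inequality takes the form
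$$T(X^2)-X^2=\sum_j(\lambda_jI-X)\,T(F_j)\,(\lambda_jI-X)\succeq0.$$
The left side has trace zero, so it vanishes. The fixed space of $T$ is therefore a Jordan algebra, and $T=\mathrm{id}$. So $\mathbf B$ is scalar, and $\mathbf B=0$. ∎

### Part 4

Preserving $d$ lines imposes at most $d(d-1)<d^2-1$ linear conditions on a matrix, so $d$ lines are never transitive.

Given $d+1$ vectors as in the statement, a linear map and rescalings turn them into the unit vertices of a regular simplex. Then $\sum P_i$ is scalar. The matrices
$$P_iP_j+P_jP_i=(x_i^Tx_j)(x_ix_j^T+x_jx_i^T)$$
span $\mathbb S_d$, so Part 2 applies. ∎

### Part 3

**Three are too few.** Preserving three subspaces imposes at most $3d^2/4<d^2-1$ linear conditions.

**Four suffice.** For $1\le j<d$ put
$$u_j^\pm=\sqrt{1-\tfrac j{2d}}\;e_j\pm\sqrt{\tfrac j{2d}}\;e_{j+1},$$
and put $u_d^+=e_d$, $u_d^-=0$. Define four projections
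$$P_{\rm odd}^\pm=\sum_{j\text{ odd}}u_j^\pm(u_j^\pm)^T,\qquad P_{\rm even}^\pm=\sum_{j\text{ even}}u_j^\pm(u_j^\pm)^T.$$
Their sum is $(2-1/d)I$. Quadruples of this kind are classical; see [MS].

The matrix $P^+_{\rm odd}+P^-_{\rm odd}$ is diagonal. Its $j$th entry is $2-j/d$ for odd $j$ and $(j-1)/d$ for even $j$. These entries are distinct, so $\mathcal J$ contains every $F_j=e_je_j^T$. Applying $L_{F_j}L_{F_{j+1}}$ to $P^+_{\rm odd}+P^+_{\rm even}$ gives a nonzero multiple of $e_je_{j+1}^T+e_{j+1}e_j^T$. These matrices and the $F_j$ generate $\mathbb S_d$, so Part 2 applies.

**Every transitive quadruple is determining.** We first move the subspaces so that $\sum P_i$ is scalar. Over $\mathbb C$ this is known [MS]. The real proof below uses ideas of Schofield, King and Kempf–Ness.

Let $E=\mathbb R^d$, $k_i=\dim V_i$ and $k=\sum k_i$. The natural map
$$\Theta:M_d(\mathbb R)\to\bigoplus_{i=1}^4\operatorname{Hom}(V_i,E/V_i)$$
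has kernel $\mathbb RI$. Hence the integer
$$\chi=d^2-\sum k_i(d-k_i)=\sum(k_i-d/2)^2$$
is 0 or 1.

Suppose $\chi=0$. Then every $k_i$ equals $n=d/2\ge2$. A generic such quadruple is isomorphic to $\mathbb R^n\oplus0$, $0\oplus\mathbb R^n$ and the graphs of $I$ and of some $M$. It is preserved by $K\oplus K$ whenever $KM=MK$, so $\dim\ker\Theta\ge2$. By semicontinuity this holds for all such quadruples, a contradiction. Thus $\chi=1$ and $\Theta$ is onto.

Let $W$ be a subspace of dimension $w$, with $0<w<d$, and put $m_i=\dim(V_i\cap W)$. Since $\Theta$ is onto, so is
$$\operatorname{Hom}(W,E/W)\to\bigoplus_i\operatorname{Hom}\big(V_i\cap W,\;E/(V_i+W)\big).$$
Next consider the matrices that kill $W$ and act as a scalar on $E/W$. They form a space of dimension $w(d-w)+1$, which $\Theta$ maps injectively into $\bigoplus_i\operatorname{Hom}(V_i/(V_i\cap W),(V_i+W)/V_i)$. Therefore
$$\sum m_i(d-w-k_i+m_i)\le w(d-w)<\sum(k_i-m_i)(w-m_i).$$
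This simplifies to
$$\sum_i\dim(V_i\cap W)<\frac kd\dim W. \tag{2}$$

For $g\in SL_d(\mathbb R)$, let $\Phi(g)=\sum_i\log\|(\wedge^{k_i}g)\nu_i\|$, where $\nu_i$ is a unit vector in $\wedge^{k_i}V_i$. Let $H\ne0$ be symmetric and traceless, with eigenvalues $\lambda_1\le\dots\le\lambda_d$, and let $W_j$ be the span of its first $j$ eigenvectors. The function $s\mapsto\Phi(e^{sH})$ is convex and vanishes at 0. Its slope at $+\infty$ is
$$\sum_{j<d}(\lambda_{j+1}-\lambda_j)\Big(\frac{kj}d-\sum_i\dim(V_i\cap W_j)\Big),$$
which is positive by (2).

The open sets $\{H:\Phi(e^{sH})>0\}$ therefore increase with $s$ and cover the compact unit sphere of such $H$. By polar decomposition, $\Phi>0$ outside a compact set, so $\Phi$ attains a minimum at some $g$. Replace each $V_i$ by $gV_i$. Differentiation at the minimum gives $\sum_i\operatorname{tr}(HP_i)=0$ for all symmetric traceless $H$. So $\sum P_i=(k/d)I$.

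The unital associative algebra generated by $P_1,P_2,P_3$ now contains $P_4$. It is closed under transposition, and its commutant is $\mathbb RI$ by transitivity. So it equals $M_d(\mathbb R)$.

Cohn's theorem [C] states that a noncommutative polynomial in three variables that is invariant under reversal of words is a Jordan polynomial. Symmetrising, we find that every symmetric matrix lies in $\mathcal J$. Part 2 finishes the proof. ∎

**Remark.** Transitivity is not sufficient for larger families. Take nine anticommuting symmetric involutions $\gamma_j$ generating $M_{16}(\mathbb R)$. The projections $(I\pm\gamma_j)/2$ have transitive ranges and scalar sum, but generate a Jordan algebra of dimension 10. By Part 2 they are not determining.

## 3. Shadows with dilation symmetries

The next proposition extends the sum-of-squares method of Scheiderer [S], Fawzi [F] and Bodirsky–Kummer–Thom [BKT]. It treats translation variables and scaling variables together.

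Let $\Omega=\mathbb R^n\times(0,\infty)^m$, with coordinates $(\xi,t)$ and $m\ge0$. Let $\mathcal P$ be a set of polynomials of bounded degree, all nonnegative on $\Omega$. A *symmetry* is a bijection $\psi$ of $\Omega$ with $\mathcal P\circ\psi=\mathcal P$.

**Proposition 2.** Suppose that $\mathcal P$ is a shadow and that:

- (H1) the symmetries that are affine in $\xi$, independent of $t$, and leave $t$ fixed act transitively on $\mathbb R^n$;
- (H2) for all $w_1,\dots,w_m>0$ there are $v_1,\dots,v_n>0$ such that $\delta_\varepsilon:(\xi_i,t_j)\mapsto(\varepsilon^{v_i}\xi_i,\varepsilon^{w_j}t_j)$ is a symmetry for every $\varepsilon>0$.

Then there is a single integer $k\ge1$ such that every $f\in\mathcal P$ is a sum of squares in $\mathbb R[\xi,t_1^{1/k},\dots,t_m^{1/k}]$.

*Proof.* **Step 1: a finite-dimensional space of square roots.** Write $\mathcal P=\pi(\mathcal L\cap\mathbb S_N^+)$, with $\mathcal L$ affine and $\pi$ linear. Passing to a face, we may assume that $\mathcal L$ contains a positive definite matrix. For each $\omega\in\Omega$, semidefinite duality gives $M(\omega)\succeq0$ and $c(\omega)\ge0$ with
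$$(\pi Z)(\omega)=\langle M(\omega),Z\rangle+c(\omega)\qquad(Z\in\mathcal L).$$
Choose $M$ and $c$ semialgebraically. For $Z\succeq0$ we have $\langle M,Z\rangle=\|Z^{1/2}M^{1/2}\|^2$. So every $f\in\mathcal P$ is a sum of squares from the space $U$ spanned by $\sqrt c$ and the entries of $M^{1/2}$.

**Step 2: series expansions (the Abhyankar–Jung argument).** Outside a hypersurface, each member of a basis of $U$ is continuous and is a root of a squarefree polynomial with coefficients in $\mathbb R[\xi,t]$. Choose a polynomial $D\ne0$ that vanishes on these hypersurfaces and is divisible by the leading coefficients and discriminants.

Substitute $t_1=\sigma_1$ and $t_j=t_{j-1}^R\sigma_j$, with an integer $R>\deg D$. Among the $t$-monomials of $D$, the one with lexicographically least exponent $(\alpha_m,\dots,\alpha_1)$ then divides all the others. Hence $D=\sigma^\beta D'(\xi,\sigma)$ with $D'(\xi,0)\not\equiv0$. By (H1), we may assume $D'(0,0)\ne0$.

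Take a small complex polydisc and remove the hyperplanes $\sigma_j=0$. Over this set the roots form finite unramified coverings. These become trivial after substituting $\sigma_j=\tau_j^k$ for a suitable $k$. Each root, multiplied by a monomial in $\tau$, is bounded and so extends holomorphically to the polydisc.

On the connected real set $\Omega_0=\{|\xi_i|<\eta,\ 0<\tau_j<\eta\}$, each basis function coincides with one root. So on $\Omega_0$ every $u\in U$ is a convergent real power series in $(\xi,\tau)$ divided by a monomial in $\tau$.

**Step 3: passing to lowest-order terms.** Choose positive $w_j$ such that $\delta_\varepsilon$ multiplies every $\tau_j$ by $\varepsilon$, and take the $v_i$ from (H2). Each nonzero element of $U|_{\Omega_0}$ has a part of lowest weight, which lies in $\mathbb R[\xi,t^{\pm1/k}]$. By elimination, choose a basis $u_1,\dots,u_l$ whose lowest parts $h_1,\dots,h_l$ are linearly independent. Let $\rho_i$ be the weight of $h_i$.

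For each $\omega\in\Omega$ we have $\delta_\varepsilon\omega\in\Omega_0$ for small $\varepsilon$, and
$$u^\varepsilon(\omega):=\big(\varepsilon^{-\rho_i}u_i(\delta_\varepsilon\omega)\big)_i\longrightarrow h(\omega).$$
Apply Step 1 to $f\circ\delta_\varepsilon^{-1}\in\mathcal P$. This gives $G_\varepsilon\succeq0$ with $f=(u^\varepsilon)^TG_\varepsilon u^\varepsilon$ on $\delta_\varepsilon^{-1}\Omega_0$.

Evaluate this identity at $l$ points where the vectors $h(\omega)$ form a basis of $\mathbb R^l$. It follows that $G_\varepsilon$ stays bounded as $\varepsilon\to0$. A limit point $G\succeq0$ satisfies $f=h^TGh$.

Finally, the lowest-order terms in $t_j$ of a sum of real squares cannot cancel. Since $f$ is a polynomial, the squared terms contain no negative powers. ∎

We will use the group of matrices
$$n=n(a,b,c)=\begin{pmatrix}1&0&0\\a&1&0\\b&c&1\end{pmatrix}.$$
Its left translations are affine in $(a,b,c)$ and act transitively. Conjugation by $\operatorname{diag}(1,\varepsilon^\alpha,\varepsilon^{\alpha+\beta})$ dilates $(a,b,c)$ with weights $(\alpha,\alpha+\beta,\beta)$.

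## 4. Proof of Theorem B

The case $d=1$ is trivial. For $d=2$, (SV) says that the binary quartic $p_{\mathbf A}((x_1,x_2),(-x_2,x_1))$ is nonnegative. This is equivalent to being a sum of squares, so $\mathfrak s_2$ is a shadow.

For $d>3$, compression to the upper $3\times3$ block maps $\mathfrak s_d$ into $\mathfrak s_3$, by (SV). The image contains $(e^{t\mathbf B}-\mathrm{id})/t$ for all $\mathbf B\in\mathfrak s_3$ and $t>0$, so it is dense. It therefore suffices to treat $d=3$.

Suppose $\mathfrak s_3$ is a shadow. Put
$$x=ne_1=(1,a,b)^T,\qquad y=n^{-T}e_3=(ac-b,-c,1)^T.$$
Up to scaling, these pairs are dense among orthogonal pairs. Let $\mathcal P$ consist of the polynomials $p_{\mathbf A}(x,y)$ with $\mathbf A\in\mathfrak s_3$. Invariance of $\mathfrak s_3$ under the $c_g$ gives (H1) and (H2), with $m=0$. By Proposition 2, $p_{\mathbf A}(x,y)=\sum h_j^2$ with $h_j\in\mathbb R[a,b,c]$.

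Along the flow of $\partial_c$, the vector $x$ is constant and $y$ is affine. Along the flow of $\partial_a+c\partial_b$, the roles are reversed. So $p_{\mathbf A}$ has degree at most two along both flows, and each $h=h_j$ satisfies
$$\partial_c^2h=(\partial_a+c\partial_b)^2h=0.$$
Thus $h=u(a,b)+c\,v(a,b)$, where
$$u_{aa}=0,\qquad 2u_{ab}+v_{aa}=0,\qquad u_{bb}+2v_{ab}=0,\qquad v_{bb}=0.$$
Differentiating shows that all third derivatives of $u$ and $v$ vanish. The solution space therefore has dimension $12-4=8$.

The functions $y^TKx$, $K\in M_3(\mathbb R)$, are solutions. They span a space of dimension 8, since only scalar $K$ give zero. Hence $h_j=y^TK_jx$ for some $K_j$.

By (SV) and (PS), it follows that $\mathbf A-\sum_j\Gamma_{K_j}\in\mathfrak g$. As $\mathbf A\in\mathfrak s_3$ was arbitrary, this contradicts (KOŠT). ∎

## 5. Proof of Theorem C

We write a sum of squares as $|g|^2$, with $g$ vector valued. We use the fact that the highest-weight terms of real squares cannot cancel.

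**Proposition 3.** $\mathrm{COP}(\mathbb S_3^+)$ is not a shadow.

*Proof.* Suppose it is. Evaluate its elements at $X=n\operatorname{diag}(1,t_1,t_1t_2)\,n^T$. Invariance under congruences gives (H1), and gives (H2) with $\alpha=w_1/2$ and $\beta=w_2/2$. So Proposition 2 applies.

Let $J=\operatorname{diag}(-1,1,1)$ and
$$q(X)=2\operatorname{tr}\big((JX)^2\big)-(\operatorname{tr}JX)^2.$$
For $X\succ0$, the matrix $X^{1/2}JX^{1/2}$ has eigenvalues $\lambda_1,\lambda_2,-\mu$ with $\lambda_1,\lambda_2,\mu>0$. Then
$$q(X)=(\lambda_1-\lambda_2)^2+2\mu(\lambda_1+\lambda_2)+\mu^2\ge0.$$
Hence $q\in\mathrm{COP}(\mathbb S_3^+)$.

Set $t_1=1$, $t_2=t$, $\zeta=b+ic$ and $z=(1,a+i,\zeta)^T$. Then $X=\operatorname{Re}(zz^*)+te_3e_3^T$, and
$$q=|F|^2+2t(|\zeta|^2-a^2)+t^2,\qquad F=z^TJz=\zeta^2+(a+i)^2-1. \tag{3}$$
By Proposition 2, $q=|g|^2$ with $g=\sum_rt^rg_r(a,b,c)$. Give $a,b,c$ weight 1 and $t$ weight 2. Since $q$ has weight at most 4, we have $0\le r\le1$ and $\deg g_r\le2-2r$.

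The components of $g_0$ have degree at most two and vanish on the real zeros of $F$. Now
$$\operatorname{Re}F=a^2+b^2-c^2-2,\qquad \operatorname{Im}F=2(a+bc).$$
Substituting $a=-bc$ turns $\operatorname{Re}F$ into $(c^2+1)b^2-(c^2+2)$. This quartic is irreducible and has infinitely many real zeros, so the same substitution turns each component of $g_0$ into a constant multiple of it. After subtracting that multiple of $\operatorname{Re}F$, the component is divisible by $a+bc$. Therefore
$$g_0=\omega_1\operatorname{Re}F+\omega_2\operatorname{Im}F$$
with constant vectors $\omega_1,\omega_2$. They are orthonormal, because $|g_0|^2=|F|^2$ and $F$ takes every complex value.

Put $G=\langle g,\omega_1\rangle+i\langle g,\omega_2\rangle=F+\sum_{r>0}t^rG_r$. Then $|G|^2\le q$.

Suppose $G_r\ne0$ for some $r\in(0,1)$, and take the least such $r$. Letting $t\downarrow0$ gives $\operatorname{Re}(\bar FG_r)\le0$ everywhere. For fixed $a$, write $G_r=\gamma_1\zeta+\gamma_2\bar\zeta+\gamma_0$. The cubic part $\operatorname{Re}(\bar\zeta^2(\gamma_1\zeta+\gamma_2\bar\zeta))$ must vanish, so $\gamma_1=\gamma_2=0$. Then $\operatorname{Re}(\gamma_0\bar\zeta^2)$ is bounded above, so $\gamma_0=0$. This contradicts $G_r\ne0$.

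Thus $G=F+\kappa t$ with $\kappa\in\mathbb C$ constant. Compare $|G|^2$ with (3) as $t\to\infty$, and as $t\downarrow0$ at $\zeta=0$. We obtain
$$|\kappa|\le1,\qquad \operatorname{Re}\big(\bar\kappa\,(a^2-2+2ia)\big)\le-a^2\quad(a\in\mathbb R).$$
Letting $a\to\infty$ forces $\kappa=-1$. Setting $a=0$ then gives $2\le0$, a contradiction. ∎

**Proposition 4.** $\mathrm{COP}(\mathbb R_+^2\times\mathbb S_2^+)$ is not a shadow.

*Proof.* Suppose it is. Evaluate its elements at $(t_1,t_2,Y)$, where
$$Y=\begin{pmatrix}1&a\\a&a^2+t_3\end{pmatrix}.$$
Congruences of $Y$ and scalings of $t_1,t_2$ give (H1) and (H2). Fix the integer $k$ from Proposition 2.

The Horn form
$$H(x)=\Big(\sum_{i=1}^5x_i\Big)^2-4\sum_{i\bmod5}x_ix_{i+1}$$
is nonnegative on $\mathbb R_+^5$ [HN]. For $N\ge1$ substitute
$$x_1=t_1,\quad x_2=t_2,\quad x_3=\big(1+\tfrac1{2N}\big)Y_{11},\quad x_4=Y_{11}+2Y_{12}+Y_{22},\quad x_5=(N+1)Y_{22}.$$
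This gives an element of our cone. Setting $t_3=0$, we obtain
$$f_N:=H\big(t_1,\,t_2,\,1+\tfrac1{2N},\,(a+1)^2,\,(N+1)a^2\big)=|g|^2,\qquad g=\sum_{r,s}g_{r,s}(a)\,t_1^rt_2^s.$$
Here $r,s\in\frac1k\mathbb Z_{\ge0}$ and $\deg g_{r,s}\le2-2r-2s$. By factoring the Gram matrix, we may take the number of components of $g$ independent of $N$. The coefficients $g_{1,0}$ and $g_{0,1}$ are constant unit vectors.

Put $\ell=x_3-x_4+x_5=Na^2-2a+\frac1{2N}$. This polynomial has two distinct real roots, and
$$f_N|_{t_2=0}=\ell^2+2t_1(2x_3-\ell)+t_1^2,\qquad f_N|_{t_1=0}=\ell^2+2t_2(2x_5-\ell)+t_2^2.$$
Since $|g_{0,0}|^2=\ell^2$, we have $g_{0,0}=\ell\omega$ for a constant unit vector $\omega$.

Consider $G=\langle g,\omega\rangle$ at $t_2=0$, where $G^2\le f_N$. Suppose it has a nonzero term $t_1^rG_r$ with $0<r<1$, and take the least such $r$. Then $\ell G_r\le0$ on $\mathbb R$, so $G_r$ vanishes at both roots of $\ell$. This is impossible, since $\deg G_r\le1$.

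Hence $G=\ell+\kappa t_1$ with $\kappa=\langle g_{1,0},\omega\rangle$. Letting $t_1\downarrow0$ gives $(\kappa+1)\ell\le2x_3$. As $a\to\infty$, this forces $\kappa\le-1$, so $g_{1,0}=-\omega$.

The same argument at $t_1=0$ gives $(\langle g_{0,1},\omega\rangle+1)\ell\le2x_5$. At $a=0$ we have $\ell>0$ and $x_5=0$, so $g_{0,1}=-\omega$. In particular, $g_{1,0}=g_{0,1}$.

Now define
$$\tilde g_N(t_1,t_2)=\frac{g\big(-1,(N+1)t_1,(N+1)t_2\big)}{N+1}.$$
Its coefficients of $t_1$ and $t_2$ are equal, and
$$|\tilde g_N|^2=H\Big(t_1,t_2,\tfrac{1+1/(2N)}{N+1},0,1\Big)\longrightarrow(t_1-t_2-1)^2\qquad(N\to\infty).$$
Since $k$ is fixed, the $\tilde g_N$ are bounded in a fixed finite-dimensional space. Let $\tilde g$ be a limit point.

The components of $\tilde g$ are polynomials of degree at most $k$ in $\tau_i=t_i^{1/k}$. They vanish at infinitely many points of the irreducible curve $\tau_1^k-\tau_2^k=1$. Hence $\tilde g=(t_1-t_2-1)\omega'$ for a unit vector $\omega'$. Its coefficients of $t_1$ and $t_2$ are then unequal, a contradiction. ∎

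*Proof of Theorem C.* In the listed cases $\mathrm{CP}(K)$ is a spectrahedron, by Sturm–Zhang [SZ, Theorems 1 and 3] and Maxfield–Minc [MM]; see [N2]. Rank at least 5 is settled in [N1].

In the remaining cases, let $E$ be the Euclidean Jordan algebra of $K$.

- If $E$ is simple of rank 3, it is the algebra of Hermitian $3\times3$ matrices over $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$. So it has a subalgebra $E'\cong\mathbb S_3$.
- If $E$ has rank 4 and is not $\mathbb R^4$, a Jordan frame and one nonzero vector of an off-diagonal Peirce space span a subalgebra $E'\cong\mathbb R^2\times\mathbb S_2$.

Let $K'\subseteq K$ be the cone of squares of $E'$. By self-duality, orthogonal projection onto $E'$ maps $K$ onto $K'$. So restriction of quadratic forms maps $\mathrm{COP}(K)$ onto $\mathrm{COP}(K')$. By Propositions 3 and 4, $\mathrm{COP}(K)$ is not a shadow. By duality, neither is $\mathrm{CP}(K)$. ∎

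## References

- [BKT] M. Bodirsky, M. Kummer, A. Thom, *Spectrahedral shadows and completely positive maps on real closed fields*, arXiv:2206.06312.
- [C] P. M. Cohn, *On homomorphic images of special Jordan algebras*, Canad. J. Math. 6 (1954).
- [D] T. Damm, *Positive groups on $H^n$ are completely positive*, Linear Algebra Appl. 393 (2004).
- [F] H. Fawzi, *The set of separable states has no finite semidefinite representation except in dimension 3×2*, Comm. Math. Phys. 386 (2021).
- [GN] J. Gouveia, T. Netzer, *Positive polynomials and projections of spectrahedra*, SIAM J. Optim. 21 (2011).
- [HN] M. Hall, M. Newman, *Copositive and completely positive quadratic forms*, Proc. Cambridge Philos. Soc. 59 (1963).
- [KOŠT] B. Kuzma, M. Omladič, K. Šivic, J. Teichmann, *Exotic one-parameter semigroups of endomorphisms of a symmetric cone*, arXiv:1408.2967.
- [KŠZ] I. Klep, K. Šivic, A. Zalar, *Cross-positive linear maps, positive polynomials and sums of squares*, arXiv:2401.17425.
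- [MM] J. E. Maxfield, H. Minc, *On the matrix equation $X'X=A$*, Proc. Edinburgh Math. Soc. 13 (1962).
- [MS] Yu. P. Moskaleva, Yu. S. Samoilenko, *Systems of $n$ subspaces and representations of ∗-algebras generated by projections*, arXiv:math/0603503.
- [N1] M. Nishijima, *Copositive and completely positive cones over symmetric cones of rank at least 5*, arXiv:2602.23725.
- [N2] M. Nishijima, *Classification of facial exposedness of completely positive cones over symmetric cones*, arXiv:2608.27062.
- [PS] C. Pigorsch, R. Stelzer, *On the definition, stationary distribution and second order structure of positive semidefinite Ornstein–Uhlenbeck type processes*, arXiv:0909.0851.
- [RGK] D. M. Reich, G. Gualdi, C. P. Koch, *Minimum number of input states required for quantum gate characterization*, arXiv:1305.3222.
- [S] C. Scheiderer, *Spectrahedral shadows*, SIAM J. Appl. Algebra Geom. 2 (2018).
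- [SV] H. Schneider, M. Vidyasagar, *Cross-positive matrices*, SIAM J. Numer. Anal. 7 (1970).
- [SZ] J. F. Sturm, S. Zhang, *On cones of nonnegative quadratic functions*, Math. Oper. Res. 28 (2003).
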